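# An alternation theorem for plane real algebraic curves and a converse to the Bézout restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given disjoint annuli in the real projective plane, the theorems of Bézout and Harnack provide two lower bounds for the degree of a nonsingular curve with an oval along each annulus. We prove that the larger of the two gives the least degree up to the factor $2+2\sqrt2$, whatever the number, nesting and shape of the annuli. The proof rests on a sharp alternation theorem of Chebyshev type for zero sets of polynomials.

## Introduction

A *band* is a smoothly embedded copy $A$ of $\Sigma\times[0,1]$ in $\mathbb{RP}^2$. It is an *annulus* if $\Sigma$ is a circle, and a *strip* if $\Sigma$ is a segment. Its *sides* are $\Sigma\times0$ and $\Sigma\times1$, and a *transversal* is a path in $A$ from the first side to the second. A *core* of an annulus is a simple closed curve in it which is not contractible there. A core of a strip is a simple path in it joining its two ends.

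Every band lifts to the unit sphere. We fix a lift and regard real ternary forms as functions on the band. A form $g$ *follows* $A$ if it has a zero on every transversal. A point of the first side is *free* if it is the origin of a transversal on which $g$ has no zero. The *crossing number* $c(g,A)$ is the number of sign changes of $g$ on the set of free points, counted cyclically for an annulus. It measures how often the curve $g=0$ passes right across the band.

The first part of Hilbert's 16th problem asks which arrangements of ovals occur on nonsingular curves of degree $d$. Up to isotopy, an arrangement is a rooted tree, called its *real scheme*. Orevkov and Kharlamov [10] proved that the number $I_d$ of schemes of degree $d$ satisfies $\log I_d\asymp d^2$. In [6] they determined how far the Arnold inequalities lower the upper bound for $I_d$, and compared this with the effect of Bézout's theorem. Behind that comparison lies a more general question: how far are the classical restrictions from being sufficient?

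The Bézout restrictions are usually obtained by drawing an auxiliary curve with few components through chosen points; see [3] and [10, §1.4]. Here we keep all auxiliary curves. For a system $\mathcal A=\{A_1,\dots,A_N\}$ of disjoint annuli, $N\ge1$, define its *Bézout number* by
$$
\beta(\mathcal A)=\sup_{g}\ \frac1{\deg g}\sum_{i=1}^N c(g,A_i), \tag{1}
$$
where $g$ runs over the nonconstant real forms. Let $d(\mathcal A)$ be the least $d$ such that, after an arbitrarily small widening of the annuli, some nonsingular curve of degree at most $d$ contains a core of each of them. Bézout's theorem gives $d(\mathcal A)\ge\beta(\mathcal A)$, and Harnack's inequality gives $d(\mathcal A)\ge\sqrt{2N}$.

Our main result is the converse:
$$
\max\bigl(\beta(\mathcal A),\sqrt{2N}\bigr)\ \le\ d(\mathcal A)\ \le\ (2+2\sqrt2)\,\max\bigl(\beta(\mathcal A),\sqrt{2N}\bigr). \tag{2}
$$
Thus *an arrangement which satisfies the Bézout and Harnack restrictions for degree $d$ occurs, in the same position, among the ovals of a nonsingular curve of degree less than $5d$.* In particular, no further restriction can improve these two lower bounds for $d(\mathcal A)$ by a factor of $5$.

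The closest earlier existence results known to us come from polynomial approximation; see Lerario and Stecconi [8]. They bound the degree from above by metric data such as the reach. These data are not projectively invariant, and they blow up for small or thin annuli even when the true degree stays bounded.

We deduce (2) from the following alternative. *For any bands $A_1,\dots,A_N$ and any $k$, either a curve of degree $k$ follows all of them, or there is a form $g$ of degree $k$ with*
$$
\sum_{i=1}^N c(g,A_i)\ \ge\ \binom{k+2}2-N. \tag{3}
$$
For one strip this is sharp for every $k$. For one annulus and $k\le3$ it makes Bézout's theorem an exact criterion. For example, a cubic follows an annulus if and only if no cubic crosses it ten or more times.

The curve provided by (2) may have additional ovals. We can remove them at the price of doubling the prescribed ones. This gives
$$
I_d\le B_d\le I_{10d}, \tag{4}
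$$
where $B_d$ is the number of schemes allowed by the two restrictions. We do not determine the exponential rate of $I_d$, nor the best constant in (2).

Several ingredients are borrowed. Combining the Borsuk–Ulam theorem [1] with a count of sign changes is standard in approximation theory [5, 11]. Its application to spaces of polynomials goes back to Stone and Tukey [13]; see also [4]. The smoothing is in the manner of Brusotti [2], and the doubling in that of Wiman [14]. The count of zeros of a real differential in Lemma 12 is of the kind used for separating curves in [7, 9]. The step on which (3) depends is to apply the Borsuk–Ulam theorem to a nonlinear transform of the polynomial, which detects only complete crossings.

Section 1 is topological and leads to the alternation theorem (Theorem 4). In Section 2 we treat singular curves first (Theorem 8), and then prove (2) and (4) (Theorems 13 and 15). The sharpness of (3) is shown in the Appendix.

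## 1. On alternation along bands

### 1.1. Crossing numbers

The definitions of the Introduction make sense for any continuous real function $g$ on a band $A$. The number of sign changes on a set means the supremum, over its finite subsets, of the number of passages from one point to the next at which the strict sign changes. The order is that of $\Sigma$. For a circle it is cyclic, so a finite crossing number is then even.

**Lemma 1.** *Along any core of $A$, the function $g$ changes sign at least $c(g,A)$ times.*

*Proof.* Let $A$ be an annulus. Choose $c\ge2$ free points at which the signs of $g$ alternate cyclically, and a zero-free transversal from each. The set $\{g\ne0\}$ is open, so we may take these transversals to be simple arcs meeting $\partial A$ only at their endpoints.

Their lifts to the universal cover $\mathbb R\times[0,1]$ form a sequence $\pi_j$, $j\in\mathbb Z$, ordered by initial points. The deck transformation $\tau$ sends $\pi_j$ to $\pi_{j+c}$. The arcs $\pi_j$ and $\pi_{j+1}$ are disjoint, since $g$ has opposite signs on them. Hence $\pi_{j+1}$ lies to the right of $\pi_j$.

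A suitably oriented core lifts to a path $\gamma$ with $\gamma(t+1)=\tau\gamma(t)$. Let $t_j$ be the first time at which $\gamma$ meets $\pi_j$. Then $t_j<t_{j+1}$ and $t_{j+c}=t_j+1$, and the signs of $g(\gamma(t_j))$ alternate. This gives $c$ sign changes on the core.

For a strip, move the chosen free points slightly into the interior of the side and argue in the same way, without the cover. ∎

### 1.2. The bottleneck function

For a point $x$ of the first side of $A$, put
$$
g_\pm(x)=\sup_{\pi}\ \min_{y\in\pi}\ \max\bigl(\pm g(y),0\bigr),\qquad \hat g(x)=g_+(x)-g_-(x), \tag{5}
$$
where $\pi$ runs over the transversals starting at $x$.

**Lemma 2.** *The function $\hat g$ is continuous. The map $g\mapsto\hat g$ is odd and is continuous in the uniform norms. One has $\hat g(x)\ne0$ if and only if $x$ is free, and then $\hat g(x)$ has the sign of $g(x)$.*

*Proof.* Let $x,x'$ be joined by an arc of the first side on which $g$ varies by at most $\varepsilon$. Prefixing this arc to a transversal from $x$ lowers the minimum in (5) by at most $\varepsilon$. By symmetry, $|g_\pm(x)-g_\pm(x')|\le\varepsilon$, so $\hat g$ is continuous.

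A uniform change of $g$ by at most $\varepsilon$ changes $g_\pm$ by at most $\varepsilon$. Replacing $g$ by $-g$ interchanges $g_+$ and $g_-$.

Finally, $g_\pm(x)>0$ exactly when $\pm g>0$ on some transversal from $x$. This can hold only for the sign of $g(x)$, and it does hold for that sign exactly when $x$ is free. ∎

In particular, $g$ follows $A$ if and only if $\hat g\equiv0$.

### 1.3. The alternation theorem

The next lemma is classical.

**Lemma 3.** *Let $\varphi$ be a bounded piecewise continuous function on a segment, nonzero on some open interval. If $\varphi$ is orthogonal to all polynomials of degree at most $D-2$, then it takes strictly alternating signs at some $D$ points.*

*Proof.* Otherwise take a longest sequence $x_0<\dots<x_s$ with alternating signs, so that $s\le D-2$. By maximality, in $[x_{j-1},x_j]$ all points with the sign of $\varphi(x_{j-1})$ precede all points with the sign of $\varphi(x_j)$. Let $t_j$ separate these two sets. Again by maximality, $\varphi$ does not change sign before $x_0$ or after $x_s$. Thus $\varphi(t)\prod_{j=1}^s(t-t_j)$ does not change sign, and its integral is nonzero. This contradicts the orthogonality. ∎

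**Theorem 4.** *Let $V$ be a real vector space of dimension $D\ge1$ of continuous functions on the abstract disjoint union of bands $A_1,\dots,A_N$. Then there is a nonzero $g\in V$ which either follows all the bands or satisfies*
$$
\sum_{i\,:\ g\text{ does not follow }A_i}\bigl(c(g,A_i)+1\bigr)\ \ge\ D. \tag{6}
$$

*Proof.* From the first side of $A_i$ remove one point if it is a circle, and the endpoints if it is a segment. Identify the rest with the interval $(i-1,i)$. For $g\in V$, let $\varphi_g$ be the function on $[0,N]$ which vanishes at the integers and is given on $(i-1,i)$ by the function $\hat g$ of the band $A_i$.

By Lemma 2, the map
$$
g\longmapsto\Bigl(\int_0^N t^j\varphi_g(t)\,dt\Bigr)_{0\le j\le D-2}
$$
from the unit sphere $S^{D-1}\subset V$ to $\mathbb R^{D-1}$ is odd and continuous. By the Borsuk–Ulam theorem it vanishes at some $g$.

If $\varphi_g\equiv0$, then $\hat g\equiv0$ for every band by continuity, so $g$ follows all the bands.

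Otherwise Lemma 3 gives $D$ points at which $\varphi_g$ alternates in sign. Suppose that $n_i$ of them lie in $(i-1,i)$. By Lemma 2 these are free points of $A_i$, and $g$ alternates in sign on them. So if $n_i>0$, then $g$ does not follow $A_i$ and $n_i\le c(g,A_i)+1$. Summing over these $i$ gives (6). ∎

Taking for $V$ the space of forms of degree $k$, we obtain the following. The bands need not be disjoint in the plane.

**Corollary 5.** *If no nonzero form of degree $k$ follows all of $A_1,\dots,A_N$, then some form of degree $k$ satisfies (3).* ∎

## 2. On the converse to the Bézout restrictions

### 2.1. Curves with arbitrary singularities

From now on $\mathcal A=\{A_1,\dots,A_N\}$ is a system of disjoint annuli and $\beta=\beta(\mathcal A)$. We extend each embedding slightly and write $A_i^\eta$ for the image of $S^1\times[-\eta,1+\eta]$. We consider only $\eta>0$ so small that these annuli are still disjoint. Thus $d(\mathcal A)$ is the least $d$ such that, for every such $\eta$, some nonsingular curve of degree at most $d$ contains a core of each $A_i^\eta$.

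**Lemma 6.** *If a nonzero form follows an annulus $A$, then for every $\eta>0$ its real zero set $Z$ contains a core of $A^\eta$ lying in the interior of $A^\eta$.*

*Proof.* The set $Z$ is a finite graph, possibly with isolated vertices. After subdivision, it has a subgraph which contains $Z\cap A$ and lies in the interior of $A^\eta$. Every transversal of $A^\eta$ contains a transversal of $A$, so this subgraph separates the two sides of $A^\eta$. A finite plane graph which separates two points contains a simple cycle separating them. Such a cycle is the required core. ∎

**Proposition 7.** (a) *If a nonzero form of degree $d$ follows all the annuli, then $\beta\le d$.*

(b) *One has $d(\mathcal A)\ge\max(\beta,\sqrt{2N})$.*

*Proof.* Fix a form $g$ and integers $c_i\le c(g,A_i)$. Finitely many zero-free transversals of $A_i$ can be prolonged to zero-free transversals of $A_i^\eta$ when $\eta$ is small. Hence $c(g,A_i^\eta)\ge c_i$ for small $\eta$.

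There is a nonzero form $P$ of degree at most $d$ vanishing on a core of each $A_i^\eta$. In case (a) this is Lemma 6, and in case (b) it holds by definition with $d=d(\mathcal A)$.

By Lemma 1, $g$ has at least $\sum c_i$ sign changes on these disjoint cores. The same is true of any nearby form, which we may choose coprime to $P$. Bézout's theorem gives $\sum c_i\le d\deg g$, whence $\beta\le d$.

In case (b) we have $d\ge2$, and Harnack's inequality gives $2N\le(d-1)(d-2)+2\le d^2$. ∎

Every annulus has a polygonal core, so a product of linear forms follows all the annuli. By (a), the number $\beta$ is therefore finite.

**Theorem 8.** *There is a nonzero form of degree at most $\beta+\sqrt{\beta^2+2N}$ which follows all the annuli.*

*Proof.* Put $x=\beta+\sqrt{\beta^2+2N}$ and $k=\lfloor x\rfloor\ge1$. Since $x^2/2=\beta x+N$, we have
$$
\binom{k+2}2>\frac{x^2}2\ge\beta k+N .
$$
By (1), no form of degree $k$ satisfies (3). It remains to apply Corollary 5. ∎

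**Corollary 9.** *Let $1\le k\le3$. An annulus $A$ is followed by a nonzero form of degree $k$ if and only if $c(g,A)\le k^2$ for all forms $g$ of degree $k$.*

*Proof.* Necessity follows from Proposition 7(a). If no nonzero form of degree $k$ follows $A$, Corollary 5 gives $c(g,A)\ge2,5,9$ for $k=1,2,3$ respectively. Since $c(g,A)$ is even, it exceeds $k^2$ in each case. ∎

### 2.2. Auxiliary lemmas

The curve of Theorem 8 may be very singular, and other branches may cut across its cores. We now pass to nonsingular curves. Note that a form of even degree has a well-defined sign on $\mathbb{RP}^2$.

**Lemma 10.** *Let $C$ be a reduced real plane curve of even degree $m$. Then a real form of degree $m$ can take arbitrarily prescribed signs at the real singular points of $C$.*

*Proof.* Let $\nu\colon\tilde C\to C$ be the normalization and $\mathfrak c\subset\mathcal O_C$ the conductor. The scheme defined by $\mathfrak c$ is finite and contains every singular point. We use the adjunction formula $\nu_*K_{\tilde C}\cong\mathfrak c(m-3)$; see [12, Ch. IV]. It gives
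$$
H^1\bigl(C,\mathfrak c(m)\bigr)=H^1\bigl(\tilde C,K_{\tilde C}\otimes\nu^*\mathcal O(3)\bigr)=0,
$$
because $\nu^*\mathcal O(3)$ has positive degree on each component.

Hence sections of $\mathcal O_C(m)$ take arbitrary values at the singular points. Every such section is the restriction of a form of degree $m$. We prescribe real values and take the real part of the form. ∎

**Lemma 11.** *If a nonzero form $P$ of degree $k$ follows all the annuli, then $d(\mathcal A)\le2k$.*

*Proof.* Fix $\eta$, and take the cores $\gamma_i\subset\operatorname{int}A_i^\eta$ given by Lemma 6. Replace $P$ by the product of its distinct real irreducible factors with infinitely many real zeros. It still vanishes on the $\gamma_i$.

Let $\rho\in SO(3)$ be a generic rotation close to the identity, and put $P'=P\circ\rho^{-1}$. Since $SO(3)$ acts transitively, Sard's theorem shows that the real curves $P=0$ and $P'=0$ meet only at points regular for both, and transversally. In particular $P$ and $P'$ are coprime. So $f=PP'$ is reduced, of even degree at most $2k$.

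*Two cycles in each annulus.* Fix $i$. The curves $\gamma=\gamma_i$ and $\gamma'=\rho\gamma$ are cores in the interior of $A_i^\eta$. Let $\Delta,\Delta'$ be the open discs which they bound.

The boundary of $\Delta\cap\Delta'$ is a disjoint union of simple closed curves, and it separates the sides of $A_i^\eta$. One of its components, $\lambda_+$, is therefore a core. In the same way the boundary of $\Delta\cup\Delta'$ contains a core $\lambda_-$. Both lie on the curve $f=0$, and $\lambda_+\cap\lambda_-\subset\gamma\cap\gamma'$.

*Pushing the cycles off the curve.* The form $f$ changes sign across the regular points of its zero set. Keeping the singular points of $f$ fixed, push the rest of $\lambda_\pm$ slightly to the side where $\pm f>0$. We get a loop $\mu_\pm$ in $\operatorname{int}A_i^\eta$, homotopic there to $\lambda_\pm$. On it $\pm f>0$, except at a finite set $S_\pm$ of singular points of $f$.

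Suppose that $p\in S_+\cap S_-$. Then $p$ is an ordinary node of $f$ with branches $\gamma$ and $\gamma'$. Near $p$, the cycle $\lambda_+$ bounds the quadrant $\Delta\cap\Delta'$, and $\lambda_-$ bounds the opposite quadrant. The form $f$ has the same sign on these two quadrants.

If this sign is positive, then $\mu_+$ arrives at $p$ and leaves it within the first quadrant, so we can round it off there and avoid $p$. If the sign is negative, we do the same with $\mu_-$. Thus we may assume that $S_+\cap S_-=\varnothing$.

*Perturbation.* By Lemma 10, there is a form $Q$ of degree $\deg f$ with $\pm Q>0$ on $S_\pm$, simultaneously for all $i$. For small $\varepsilon>0$, the form $f+\varepsilon Q$ is positive on all the loops $\mu_+$ and negative on all the loops $\mu_-$. So is a nearby form $F$ defining a nonsingular curve.

*The resulting oval.* For each $i$, the loops $\mu_+$ and $\mu_-$ lie in different components of $\{F\ne0\}$. Hence some oval $O$ of $F$ has one of them inside and the other outside.

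The complement of $\operatorname{int}A_i^\eta$ consists of a disc $\Delta_0$ and a Möbius band $M_0$, and each of the two loops separates $\Delta_0$ from $M_0$. The closed exterior of $O$ is nonorientable, so it meets $M_0$. It is connected and misses one loop, so it misses $\Delta_0$. The closed interior of $O$ then contains $\Delta_0$. It misses the other loop, so it misses $M_0$. Therefore $O$ is a core of $A_i^\eta$. ∎

**Lemma 12.** *Choose any set of ovals of a nonsingular real curve $C=\{P=0\}$ of degree $m$. There is a nonsingular curve of degree $2m$ whose real part consists of exactly two parallel copies of each chosen oval, arbitrarily close to it.*

*Proof.* We may assume that $C$ has real points. Put $\sigma=1$ on the chosen ovals and $\sigma=-1$ on the other real components. We claim that some form $Q$ of degree $2m$ has the sign $\sigma$ on the whole real part of $C$.

Suppose not, and put $q=x^2+y^2+z^2$. Consider the functionals $Q\mapsto\sigma(p)(Q/q^m)(p)$, where $p$ is a real point of $C$. They form a compact set, whose convex hull contains the origin by the separation theorem. So there are distinct real points $p_1,\dots,p_s\in C$, $s\ge1$, and numbers $a_j$ with $a_j\sigma(p_j)>0$, such that
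$$
\sum_j a_j\,(Q/q^m)(p_j)=0\qquad\text{for all forms }Q\text{ of degree }2m.
$$
These forms give all sections of $\mathcal O_C(2m)$. By Serre duality, there is a meromorphic differential $\omega$ on $C$ which vanishes on the divisor of $q^m$ and whose only poles are simple poles at the $p_j$, with residues $a_j$. Averaging with its conjugate, we may take $\omega$ real.

All residues on one real component have the same sign. Hence $\omega$ vanishes on each arc between successive poles, and so has at least $s$ real zeros. The divisor of $q^m$ supplies $2m^2$ nonreal zeros. But $\omega$ has only $m(m-3)+s$ zeros in all. This proves the claim.

For small $\varepsilon>0$, the real zeros of $P^2-\varepsilon Q$ are the regular curves $P=\pm\sqrt{\varepsilon Q}$ near the chosen ovals. A further small perturbation removes any nonreal singular points. ∎

### 2.3. Nonsingular curves and real schemes

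**Theorem 13.** *For every system $\mathcal A$ of $N$ disjoint annuli,*
$$
\max\bigl(\beta,\sqrt{2N}\bigr)\ \le\ d(\mathcal A)\ \le\ 2\beta+2\sqrt{\beta^2+2N}.
$$
*In particular, (2) holds. Moreover, for every $\eta>0$ there is a nonsingular curve of even degree at most $2d(\mathcal A)$ whose real part consists of two cores of each $A_i^\eta$ and nothing else.*

*Proof.* The lower bound is Proposition 7(b). The upper bound follows from Theorem 8 and Lemma 11. For the last statement, take a nonsingular curve of degree at most $d(\mathcal A)$ containing a core of each $A_i^{\eta/2}$, and apply Lemma 12 to these $N$ ovals. ∎

A curve of degree $d$ yields $h$ parallel copies of its ovals in degree $hd$. The next statement goes in the opposite direction.

**Corollary 14.** *If a nonsingular curve of degree $d$ contains $h$ distinct cores of each annulus of $\mathcal A$, then*
$$
d(\mathcal A)\le\frac{4d}h+2\sqrt{2N}.
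$$

*Proof.* Apply Lemma 1 to all $hN$ cores. As in Proposition 7, Bézout's theorem gives $h\sum c(g,A_i)\le d\deg g$ for every $g$. Hence $\beta\le d/h$, and Theorem 13 applies. ∎

Call a real scheme *admissible for degree $d$* if it has at most $\frac12(d-1)(d-2)+1$ ovals and can be represented by cores of disjoint annuli with $\beta\le d$. The empty scheme counts as admissible. Let $B_d$ be the number of admissible schemes. The *double* of a scheme is obtained by replacing every oval with two parallel ovals.

**Theorem 15.** *Let $d\ge2$. Every scheme formed by some of the ovals of a nonsingular curve of degree $d$ is admissible for degree $d$. Conversely, every scheme admissible for degree $d$ is formed by some of the ovals of a nonsingular curve of degree at most $(2+2\sqrt2)d$, and its double is the full real scheme of a nonsingular curve of degree $10d$. Consequently $I_d\le B_d\le I_{10d}$.*

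*Proof.* A nonsingular curve follows thin tubular neighbourhoods of its ovals. So the first statement follows from Proposition 7(a) and Harnack's inequality.

The converse is obvious for the empty scheme. For a nonempty admissible scheme we have $\max(\beta,\sqrt{2N})\le d$, so Theorem 13 gives the first required curve. It also realizes the double in an even degree at most $(4+4\sqrt2)d<10d$. Multiplying by a power of $x^2+y^2+z^2$ and perturbing slightly raises the degree to $10d$ without changing the scheme.

Finally, doubling subdivides each edge of the rooted tree once, so distinct schemes have distinct doubles. ∎

## Appendix. Sharpness of the alternation theorem

Fix $k\ge1$, put $D=\binom{k+2}2$, and consider the strip
$$
A_\varepsilon=\{(x,y):\ 1\le x\le2,\ |y-x^{k+1}|\le\varepsilon\},
$$
whose sides are its lower and upper boundary arcs. We show that for small $\varepsilon$ no curve of degree $k$ follows $A_\varepsilon$, while $c(g,A_\varepsilon)\le D-1$ for all $g$ of degree $k$.

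On the core $y=x^{k+1}$, the monomials $x^iy^j$ with $i+j\le k$ restrict to $D$ distinct powers of $x$. By Descartes' rule of signs, a nonzero polynomial of degree at most $k$ has at most $D-1$ zeros on this core. Lemma 1 then gives $c(g,A_\varepsilon)\le D-1$.

Suppose that polynomials $g_n$ of degree at most $k$ and of norm $1$ follow $A_{\varepsilon_n}$, where $\varepsilon_n\to0$. Each $g_n$ has a zero on every vertical transversal. A limit of a subsequence is then a nonzero polynomial vanishing on the whole core, which is impossible.

By Corollary 5, for small $\varepsilon$ the largest crossing number of $A_\varepsilon$ in degree $k$ is therefore exactly $D-1$. So for one strip the bound (3) cannot be improved for any $k$.

## References

1. K. Borsuk, *Drei Sätze über die n-dimensionale euklidische Sphäre*, Fund. Math. **20** (1933).
2. L. Brusotti, *Sulla "piccola variazione" di una curva piana algebrica reale*, Rend. Accad. Lincei (5) **30** (1921).
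3. A. Degtyarev, V. Kharlamov, *Topological properties of real algebraic varieties: du côté de chez Rokhlin*, Russian Math. Surveys **55** (2000); arXiv:math/0004134.
4. L. Guth, *The endpoint case of the Bennett–Carbery–Tao multilinear Kakeya conjecture*, Acta Math. **205** (2010).
5. C. R. Hobby, J. R. Rice, *A moment problem in $L_1$ approximation*, Proc. Amer. Math. Soc. **16** (1965).
6. V. M. Kharlamov, S. Yu. Orevkov, *The number of trees half of whose vertices are leaves and asymptotic enumeration of plane real algebraic curves*, arXiv:math/0301245.
7. M. Kummer, K. Shaw, *The separating semigroup of a real curve*, Ann. Fac. Sci. Toulouse Math. (6) **29** (2020).
8. A. Lerario, M. Stecconi, *What is the degree of a smooth hypersurface?*, J. Singul. **23** (2021).
9. S. Yu. Orevkov, *Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves*, Geom. Funct. Anal. **31** (2021); arXiv:2010.09130.
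10. S. Yu. Orevkov, V. M. Kharlamov, *Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases*, arXiv:math/0002213.
11. A. Pinkus, *n-Widths in Approximation Theory*, Springer, 1985.
12. J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
13. A. H. Stone, J. W. Tukey, *Generalized "sandwich" theorems*, Duke Math. J. **9** (1942).
14. A. Wiman, *Über die reellen Züge der ebenen algebraischen Kurven*, Math. Ann. **90** (1923).
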